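\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Gg}{\mathcal G}
\newcommand{\sg}{\sqrt{\gamma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fp}{f.p.}

\title{Weyl--BMS symmetry in magnetic Carroll gravity\\ with a negative cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the metric at infinity is held fixed, magnetic Carroll gravity with $\Lambda<0$ in 3+1 dimensions is known to have BMS$_4$ as its asymptotic symmetry algebra. Here the boundary metric is left free, in every spacetime dimension greater than three. The algebra then consists of all boundary diffeomorphisms, all Weyl rescalings and two families of supertranslations, and it strictly contains the Weyl--BMS algebra. The charges are finite, integrable and conserved, and they close without central or field-dependent terms. In even dimensions this symmetry can be realized with the bulk canonical variables alone. In 3+1 dimensions, exact solutions are constructed whose charge densities are arbitrary, apart from the positivity of two of them. A larger phase space with one boundary momentum has the same symmetry, contains all the solutions allowed by the BMS$_4$ conditions, and exists in odd dimensions too. It is shown in 3+1 dimensions that no surface term made of the bulk fields can replace this momentum.
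\end{abstract}

\section{Introduction}

Which gauge transformations act as physical symmetries depends on the behavior allowed for the fields at infinity. In Einstein gravity at null infinity, letting the metric of the celestial sphere vary enlarges the BMS algebra to the generalized BMS algebra, which includes every smooth vector field on the sphere~\cite{CL,CFR18}, and further to the Weyl--BMS algebra~\cite{FOPS}. Radiation makes the associated charges non-integrable and non-conserved. The boundary metric can also be freed when the cosmological constant is negative~\cite{CM}. In four dimensions, and without further boundary conditions, the diffeomorphism charges are then non-integrable and the Weyl charges vanish~\cite{CFR20}.

Magnetic Carroll gravity~\cite{HSR} is the contraction of General Relativity in which the momenta drop out of the Hamiltonian constraint. Its asymptotic structure for $\Lambda=0$ was studied in refs.~\cite{P21,FHSS}. For $\Lambda<0$ in 3+1 dimensions, P\'erez~\cite{P22} found the BMS$_4$ algebra, which is the conformal Carroll algebra of the boundary~\cite{DGH}. His boundary metric is the round one. Only its six conformal Killing vectors act globally, and superrotations enter as locally defined vector fields. In 2+1 dimensions, an extension of BMS$_3$ has since been obtained from the Chern--Simons formulation~\cite{AFHR}. We know of no enlargement of the result of ref.~\cite{P22} in 3+1 dimensions, and of no counterpart in higher dimensions.

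The spatial metric of the magnetic theory does not evolve, except by diffeomorphisms. One may therefore ask whether its boundary value can be freed without losing the integrability and conservation of the charges.

This article answers the question affirmatively. Let spacetime have dimension $n+2\geq4$, and let $\Sigma$ be the closed $n$-dimensional boundary of the spatial slices, with an arbitrary metric $\gamma_{AB}$. The asymptotic symmetries found below are labeled by a vector field $Y^A$ and three functions $W,T,U$ on $\Sigma$, all unrestricted. They compose according to
\begin{equation}\label{alg}
\begin{aligned}
Y_3^A&=Y_1^B\partial_BY_2^A-(1\leftrightarrow2)\,,&
T_3&=Y_1^A\partial_AT_2+W_1T_2-(1\leftrightarrow2)\,,\\
W_3&=Y_1^A\partial_AW_2-(1\leftrightarrow2)\,,\qquad&
U_3&=Y_1^A\partial_AU_2-nW_1U_2-(1\leftrightarrow2)\,.
\end{aligned}
\end{equation}
The subalgebra $U=0$ is the Weyl--BMS algebra. The function $U$ describes a second family of supertranslations, whose charge density is the area element of $\Sigma$. All generators are finite, integrable and conserved, and their Poisson brackets reproduce~\eqref{alg} exactly.

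Two phase spaces carry this symmetry. The \emph{minimal} one is constructed for even $n$. It contains only the spatial metric and its momentum, and one subleading trace-free coefficient of the metric is set to zero. The \emph{extended} one is constructed for all $n\geq2$. It leaves that coefficient free and includes a boundary momentum conjugate to $\gamma_{AB}$. For $n=2$ it contains every solution allowed by the magnetic conditions of ref.~\cite{P22}, whose BMS$_4$ charges are recovered by freezing $\gamma_{AB}$.

The closest earlier construction is that of Fiorucci, Matulich and Ruzziconi~\cite{FMR} for Einstein gravity with $\Lambda=0$ at spatial infinity. They renormalize the symplectic form, add boundary fields to make the charges integrable, and also find a subleading normal deformation whose charge is the area element. Their superrotations obey parity conditions and their algebra is nonlinear. We borrow these methods, which go back to refs.~\cite{CM,HT2}, as well as the use of field-dependent parameters (see e.g.~\cite{HT1,RZ}).

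The article is organized as follows. Section~\ref{s:4d} treats 3+1 dimensions: it gives the asymptotic conditions, the charges and their algebra, the truncations to generalized BMS and to BMS$_4$, and exact solutions carrying all the charges. Section~\ref{s:higher} extends the construction to higher dimensions, and section~\ref{s:disc} discusses the results. Appendix~\ref{s:nogo} shows why the extended phase space needs a boundary field.

\section{Asymptotic symmetries with a free boundary metric in 3+1 dimensions}\label{s:4d}

\subsection{Hamiltonian formulation and surface terms}

This subsection holds for any $n$; the rest of the section has $n=2$. We set $16\pi G$ and the AdS radius to one, so that $\Lambda=-n(n+1)/2$. The slices are interiors of compact manifolds with boundary. We describe one end, with coordinates $(r,x^A)$ and connected boundary $\Sigma$ at $r=\infty$. Any other end is treated in the same way.

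The canonical pair $(g_{ij},\pi^{ij})$ is subject to the constraints~\cite{HSR}
\begin{equation}\label{con}
\Hh=-\sqrt g\,(R-2\Lambda)\,,\qquad
\Hh_i=-2\nabla_j\pi^j{}_i=-2\partial_j\pi^j{}_i+\pi^{jk}\partial_ig_{jk}\,.
\end{equation}
A surface deformation $\epsilon=(\xi,v^i)$, with normal part $\xi$ and tangential part $v^i$, acts as
\begin{equation}\label{gauge}
\begin{gathered}
\delta_\epsilon g_{ij}=\Ll_vg_{ij}\,,\qquad
\delta_\epsilon\pi^{ij}=\Ll_v\pi^{ij}+\sqrt g\,S^{ij}[\xi]\,,\\
S^{ij}[\xi]=-\xi\left(R^{ij}-\tfrac12g^{ij}R+\Lambda g^{ij}\right)+\nabla^i\nabla^j\xi-g^{ij}\nabla^2\xi\,.
\end{gathered}
\end{equation}
By the Bianchi identity,
\begin{equation}\label{dcon}
\delta_\epsilon\Hh=\Ll_v\Hh\,,\qquad \delta_\epsilon\Hh_i=\Ll_v\Hh_i+\Hh\,\partial_i\xi\,.
\end{equation}

The generators are found by the Regge--Teitelboim method~\cite{RT}. Integrating by parts on the region $r<r_c$ gives, for any variation $\delta$,
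\begin{equation}\label{RT}
\int\left(\xi\,\delta\Hh+v^i\delta\Hh_i\right)
=\int\left(\delta\pi^{ij}\,\delta_\epsilon g_{ij}-\delta_\epsilon\pi^{ij}\,\delta g_{ij}\right)-B_\xi-B_v\,.
\end{equation}
Coordinate measures are omitted. With $s^i$ the outward unit normal to $r=r_c$, the surface terms are
\begin{align}
B_v&=\oint\left(2v^k\,\delta\pi^r{}_k-v^r\pi^{ij}\delta g_{ij}\right),\label{Bv}\\
B_\xi&=\oint\sqrt q\,s^l\left[\xi\left(\nabla^j\delta g_{lj}-g^{jk}\nabla_l\delta g_{jk}\right)-\delta g_{lj}\nabla^j\xi+g^{jk}\delta g_{jk}\nabla_l\xi\right],\label{Bxi0}
\end{align}
where $q_{AB}$ is the induced metric.

Suppose that $g=\lambda^2dr^2+q_{AB}dx^Adx^B$, and define $\partial_s=\lambda^{-1}\partial_r$, $K_{AB}=\frac12\partial_sq_{AB}$ and $K=q^{AB}K_{AB}$. A tilde, or the label ``tf'', denotes a trace-free part. The coefficient of $\xi$ in~\eqref{Bxi0} is then $-2\delta K-K^{AB}\delta q_{AB}$, and the other terms add up to $q^{AB}\delta q_{AB}\,\partial_s\xi$. Hence
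\begin{equation}\label{Bxi}
B_\xi=\oint\left[-2\xi\sqrt q\,\delta K+2\left(\partial_s\xi-\frac{\xi K}{n}\right)\delta\sqrt q-\xi\sqrt q\,\tilde K^{AB}\delta q_{AB}\right].
\end{equation}
With $\bar\nabla$ the connection of $q_{AB}$, the Gauss--Codazzi equations give
\begin{equation}\label{GC}
\begin{aligned}
R&=R[q]-K^2-K_{AB}K^{AB}-2\partial_sK-2\lambda^{-1}\bar\nabla^2\lambda\,,\\
S^{ss}&=-\tfrac12\xi\left(K^2-K_{AB}K^{AB}-R[q]+2\Lambda\right)-\bar\nabla^2\xi-K\partial_s\xi\,,\\
S^s{}_A&=-\xi\left(\bar\nabla^BK_{AB}-\partial_AK\right)+\partial_A\partial_s\xi-K_A^B\,\partial_B\xi\,,\\
\tilde S^A{}_B&=\left(\xi\partial_s+\xi K+\partial_s\xi\right)\tilde K^A_B
+\left[\bar\nabla^A\bar\nabla_B\xi+\xi\lambda^{-1}\bar\nabla^A\bar\nabla_B\lambda-\xi R^A_B[q]\right]^{\rm tf}.
\end{aligned}
\end{equation}

\subsection{Ground state and radial coordinate}

The ground state is hyperbolic space with vanishing momentum~\cite{P22}. In terms of the areal radius $\rho=r-1/(4r)$, its metric is
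\[
\frac{d\rho^2}{\rho^2+1}+\rho^2d\Omega^2=\frac{dr^2}{r^2}+\left(r-\frac1{4r}\right)^2d\Omega^2\,.
\]
We work with the geodesic coordinate $r$, because the radial part of the metric then makes no reference to the curvature of the boundary.

\subsection{Asymptotic conditions and symmetry algebra}

\subsubsection{Fall-off of the fields and of the parameters}

Fields and parameters are taken to be smooth functions of $(1/r,x^A)$, up to an overall integer power of $r$. The metric is required to behave as
\begin{equation}\label{fg}
\begin{gathered}
g_{rr}=\frac1{r^2}+\frac{f_{rr}}{r^5}+\Oo(r^{-6})\,,\qquad g_{rA}=\Oo(r^{-4})\,,\\
g_{AB}=r^2\gamma_{AB}+h_{AB}+\frac{f_{AB}}r+\Oo(r^{-2})\,,\qquad \tr h=-\tfrac12R[\gamma]\,,
\end{gathered}
\end{equation}
and the momentum as
\begin{equation}\label{fpi}
\begin{gathered}
\pi^{rr}=r^2\tr k+r\,b+\Oo(1)\,,\qquad
\pi^{rA}=-\frac{D_Bk^{AB}}r+\frac{p^A}{r^2}+\Oo(r^{-3})\,,\\
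\pi^{AB}=\frac{k^{AB}}{r^2}+\Oo(r^{-4})\,.
\end{gathered}
\end{equation}
Here $\gamma_{AB}$ is an arbitrary Riemannian metric on $\Sigma$, and it is varied like the other coefficients. It defines the derivative $D_A$, the Laplacian $\Delta$ and the traces, and it moves the indices of boundary tensors. The coefficients $k^{AB}$, $b$ and $p^A$ are densities of weight one.

Substituting $\rho=r-1/(4r)$ in the conditions of ref.~\cite{P22} gives the special case in which $\gamma_{AB}$ is round and $\pi^{rr}=\Oo(r^{-1})$. The condition on $\tr h$ is not imposed there, but the next computation shows that all solutions obey it.

The component $g_{rA}$ is of order $r^{-4}$ in an orthonormal frame. For $\xi=\Oo(r)$ it changes $R$ by $\Oo(r^{-4})$, the orthonormal components of $S[\xi]$ by $\Oo(r^{-3})$, and $B_\xi$ by $\Oo(r^{-1})$. These orders will not matter, so eqs.~\eqref{Bxi} and~\eqref{GC} can be used, with
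\begin{equation}\label{K}
K=2-\frac{\tr h}{r^2}-\frac{m}{2r^3}+\Oo(r^{-4})\,,\qquad
\tilde K^A_B=-\frac{\tilde h^A_B}{r^2}-\frac{3\tilde f^A_B}{2r^3}+\Oo(r^{-4})\,,
\end{equation}
where
\[
m:=3\tr f+2f_{rr}
\]
is the mass aspect. One finds $R+6=(R[\gamma]+2\tr h)/r^2+\Oo(r^{-4})$. The mixed components of the momentum are
\begin{equation}\label{mixed}
\begin{aligned}
\pi^r{}_r&=\tr k+b/r+\Oo(r^{-2})\,,\qquad&\pi^r{}_A&=-rD^Bk_{AB}+p_A+\Oo(r^{-1})\,,\\
\pi^A{}_r&=\Oo(r^{-3})\,,&\pi^B{}_A&=k^B_A+\Oo(r^{-2})\,.
\end{aligned}
\end{equation}
Inserting these expressions in~\eqref{con} gives
\begin{equation}\label{decay}
\Hh=\Oo(r^{-3})\,,\qquad\Hh_r=\Oo(r^{-3})\,,\qquad\Hh_A=\Oo(r^{-2})\,.
\end{equation}
Conversely, eq.~\eqref{decay} fixes $\tr h$ and the leading coefficients of $\pi^{rr}$ and $\pi^{rA}$ to the values displayed above. For $\xi,v^r=\Oo(r)$ and $v^A=\Oo(1)$, it makes the smeared constraints converge and it is preserved by~\eqref{dcon}. The preservation of those three values therefore needs no separate check.

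Consider first a vector field with $v^r=\Oo(r)$ and $v^A=\Oo(1)$, that is, one tangent to the boundary. Then
\[
\Ll_vg_{rr}=\frac2r\,\partial_r\!\left(\frac{v^r}{r}\right)+\Oo(r^{-5})\,,\qquad
\Ll_vg_{rA}=g_{rr}\partial_Av^r+g_{AB}\partial_rv^B+\Oo(r^{-4})\,.
\]
The conditions on $g_{rr}$ and $g_{rA}$ are preserved if and only if
\begin{equation}\label{v}
v^r=rW+\frac{w}{r^2}+\Oo(r^{-3})\,,\qquad
v^A=Y^A+\frac{D^AW}{2r^2}-\frac{h^{AB}\partial_BW}{4r^4}+\Oo(r^{-5})\,,
\end{equation}
with arbitrary $Y^A$, $W$ and $w$. The form of $g_{AB}$ is then preserved as well, and
\begin{equation}\label{dg}
\begin{aligned}
\delta_\epsilon\gamma_{AB}&=(\Ll_Y+2W)\gamma_{AB}\,,&
\delta_\epsilon f_{AB}&=(\Ll_Y-W)f_{AB}+2w\gamma_{AB}\,,\\
\delta_\epsilon h_{AB}&=\Ll_Yh_{AB}+D_AD_BW\,,\qquad&
\delta_\epsilon f_{rr}&=(\Ll_Y-3W)f_{rr}-6w\,.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{dm}
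\delta_\epsilon m=(\Ll_Y-3W)m\,,\qquad\delta_\epsilon\tilde f_{AB}=(\Ll_Y-W)\tilde f_{AB}\,.
\end{equation}
The momentum keeps its form, since $\Ll_v\pi^{rr}=\Oo(r^2)$, $\Ll_v\pi^{rA}=\Oo(r^{-1})$ and $\Ll_v\pi^{AB}=r^{-2}(\Ll_Y-W)k^{AB}+\Oo(r^{-4})$.

Consider next a normal deformation. A term $r^jc(x)$ in $\xi$ contributes $2(1-j)r^jc$ to $S^{ss}$ at leading order, with corrections smaller by at least $r^{-2}$. Since $S^{ss}$ must be $\Oo(r^{-1})$, it is necessary that
\begin{equation}\label{xi}
\xi=rT+\frac{\xi_1}r+\frac{\xi_2}{r^2}+\Oo(r^{-3})\,.
\end{equation}
This is also sufficient. From~\eqref{GC} and~\eqref{K},
\begin{equation}\label{S}
\begin{gathered}
S^{ss}=\frac{4\xi_1+T\tr h-\Delta T}{r}+\frac{6\xi_2+T(m+f_{rr})}{r^2}+\Oo(r^{-3})\,,\qquad S^s{}_A=\Oo(r^{-1})\,,\\
\tilde S^A{}_B=\frac1r\left[D^AD_BT-Th^A_B\right]^{\rm tf}+\Oo(r^{-3})\,.
\end{gathered}
\end{equation}
The tensor $\tilde f_{AB}$ is absent because a term of order $r^{-j}$ in $\tilde K^A_B$ enters $\tilde S^A{}_B$ with the factor $(3-j)rT$. Finally, $\delta_\epsilon\Hh_r=\Oo(r^{-3})$ forces the trace $S^A{}_A$ to be $\Oo(r^{-1})$ with no $r^{-2}$ term. Thus~\eqref{fpi} is preserved for arbitrary $T$, $\xi_1$ and $\xi_2$.

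\subsubsection{Symplectic structure and canonical generators}\label{s:gen}

The \emph{minimal phase space} consists of the fields obeying~\eqref{fg} and~\eqref{fpi} with $\tilde f_{AB}=0$. In the \emph{extended phase space} $\tilde f_{AB}$ is arbitrary, and there is one more variable: a symmetric trace-free tensor density $\Pi^{AB}$ on $\Sigma$, which transforms as
\begin{equation}\label{dPi}
\delta_\epsilon\Pi^{AB}=(\Ll_Y-2W)\Pi^{AB}+F^{AB}\,,\qquad F^{AB}=\tfrac32\,T\sg\,\tilde f^{AB}\,.
\end{equation}
By~\eqref{dm} and~\eqref{dPi}, all the deformations found above preserve the conditions $\tilde f_{AB}=0=\Pi^{AB}$. The formulas below are written for the extended space, and imposing these conditions gives those of the minimal one.

Since $\pi^{ij}\delta g_{ij}=k^{AB}\delta\gamma_{AB}+\Oo(r^{-2})$, the kinetic term has a linear divergence and no logarithmic one. A single local counterterm gives the finite symplectic potential
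\begin{equation}\label{Theta}
\Theta=\lim_{r_c\to\infty}\left[\int_{r<r_c}\pi^{ij}\delta g_{ij}-r_c\oint k^{AB}\delta\gamma_{AB}\right]+\oint\Pi^{AB}\delta\gamma_{AB}\,.
\end{equation}
It is the usual one when $\delta\gamma_{AB}=0$. The limit in~\eqref{Theta} is the finite part of the bulk integral, that is, the constant term of its expansion for large $r_c$. We denote it by $\fp$ This operation commutes with $\delta$, so the symplectic form $\Omega=\delta\Theta$ satisfies
\[
\Omega(\delta,\delta_\epsilon)=\fp\int\left(\delta\pi^{ij}\delta_\epsilon g_{ij}-\delta_\epsilon\pi^{ij}\delta g_{ij}\right)+\oint\left(\delta\Pi^{AB}\delta_\epsilon\gamma_{AB}-\delta_\epsilon\Pi^{AB}\delta\gamma_{AB}\right).
\]

The left-hand side of~\eqref{RT} converges, so only the finite parts of the surface terms are needed. From~\eqref{mixed} and~\eqref{v},
\begin{equation}\label{fpBv}
\fp B_v=\oint\left(2W\delta b+2Y^A\delta p_A\right),
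\end{equation}
because $v^r\pi^{ij}\delta g_{ij}=rWk^{AB}\delta\gamma_{AB}+\Oo(r^{-1})$ has no constant term. For $B_\xi$ one uses $\sqrt q=r^2\sg+\Oo(1)$, eq.~\eqref{K}, and
\[
2\partial_s\xi-\xi K=\frac{T\tr h-4\xi_1}r+\frac{\frac12Tm-Tf_{rr}-6\xi_2}{r^2}+\Oo(r^{-3})\,.
\]
The three terms of~\eqref{Bxi} give, in the same order,
\[
\fp B_\xi=\oint\left[T\sg\,\delta m+\left(\tfrac12Tm-Tf_{rr}-6\xi_2\right)\delta\sg+F^{AB}\delta\gamma_{AB}\right].
\]
We trade $\xi_2$ for the parameter
\begin{equation}\label{U}
U:=-6\xi_2-T\left(f_{rr}+\tfrac12m\right),
\end{equation}
and take $Y^A,W,T,U$ to be independent of the fields. Then
\begin{equation}\label{fpBxi}
\fp B_\xi=\oint\left[T\,\delta(\sg\,m)+U\,\delta\sg+F^{AB}\delta\gamma_{AB}\right].
\end{equation}

Only the last term is not integrable. It vanishes in the minimal phase space. In the extended one it is compensated by~\eqref{dPi}, since an integration by parts on $\Sigma$ gives
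\begin{equation}\label{Piid}
\oint\left(\delta\Pi^{AB}\delta_\epsilon\gamma_{AB}-\delta_\epsilon\Pi^{AB}\delta\gamma_{AB}\right)
=\delta\oint\Pi^{AB}\delta_\epsilon\gamma_{AB}-\oint F^{AB}\delta\gamma_{AB}\,.
\end{equation}
Combining~\eqref{RT}, \eqref{fpBv}, \eqref{fpBxi} and~\eqref{Piid}, we obtain
\begin{equation}\label{Ham}
\delta\Gg[\epsilon]=\Omega(\delta,\delta_\epsilon)+\int\left(\delta\xi\,\Hh+\delta v^i\,\Hh_i\right),\qquad
\Gg[\epsilon]:=\int\left(\xi\Hh+v^i\Hh_i\right)+Q[\epsilon]\,,
\end{equation}
with the charge
\begin{equation}\label{Q}
Q[\epsilon]=\oint\left(T\,\Pp+U\Aa+W\,\Ww+Y^A\Jj_A\right),
\end{equation}
\begin{equation}\label{dens}
\Pp=\sg\,m\,,\qquad\Aa=\sg\,,\qquad\Ww=2b\,,\qquad\Jj_A=2p_A-2D_B\Pi^B{}_A\,.
\end{equation}
The last term in $\delta\Gg$ comes from the field dependence of the subleading parameters and vanishes on the constraint surface. Every deformation~\eqref{v}, \eqref{xi} therefore has a finite canonical generator. Those with $Y^A=W=T=U=0$ are proper gauge transformations.

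\subsubsection{Algebra and conservation of the charges}\label{s:alg}

On the constraint surface,
\[
\{Q[\epsilon_1],Q[\epsilon_2]\}=\delta_2Q[\epsilon_1]=\Omega(\delta_2,\delta_1)\,.
\]
By linearity and antisymmetry, there are two cases to consider.

Let $\epsilon_1$ be purely normal. Its charge depends on the metric alone, and eqs.~\eqref{dg} and~\eqref{dm} give
\begin{equation}\label{dPA}
\delta_\epsilon\Pp=(\Ll_Y-W)\Pp\,,\qquad\delta_\epsilon\Aa=(\Ll_Y+nW)\Aa\,,
\end{equation}
with $n=2$. Hence
\[
\delta_2Q[\epsilon_1]=-\oint\left[\left(Y_2^A\partial_AT_1+W_2T_1\right)\Pp+\left(Y_2^A\partial_AU_1-nW_2U_1\right)\Aa\right],
\]
as required by~\eqref{alg}.

Let now both deformations be purely tangential. For these, an integration by parts shows that $\Gg[\epsilon]=\Theta(\delta_\epsilon)$. In the identity
\[
\Omega(\delta_2,\delta_1)=\delta_2\Theta(\delta_1)-\delta_1\Theta(\delta_2)-\Theta([\delta_2,\delta_1])\,,
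\]
eq.~\eqref{Ham} then gives $\delta_2\Theta(\delta_1)=-\delta_1\Theta(\delta_2)=\Omega(\delta_2,\delta_1)$. It follows that $\Omega(\delta_2,\delta_1)=\Theta([\delta_2,\delta_1])$. The potential $\Theta$ involves only the variation of the metric, which is
\[
[\delta_2,\delta_1]g_{ij}=\Ll_{v_3}g_{ij}\,,\qquad v_3=[v_1,v_2]+\delta_2v_1-\delta_1v_2\,.
\]
The vector $v_3$ preserves the fall-off of the metric, so it has the form~\eqref{v}. Its leading coefficients come from the Lie bracket alone, and they are the $Y_3^A$ and $W_3$ of~\eqref{alg}. Thus, in all cases,
\begin{equation}\label{PB}
\{Q[\epsilon_1],Q[\epsilon_2]\}=Q[\epsilon_3]\,,
\end{equation}
with the composition law~\eqref{alg} and no extension.

The remaining transformation laws can be read off from~\eqref{PB}:
\begin{equation}\label{dWJ}
\begin{aligned}
\delta_\epsilon\Ww&=\Ll_Y\Ww+T\Pp-nU\Aa\,,\\
\delta_\epsilon\Jj_A&=\Ll_Y\Jj_A+\Ww\,\partial_AW+\Pp\,\partial_AT+\Aa\,\partial_AU\,.
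\end{aligned}
\end{equation}
As a check, the first line agrees with the $r^{-2}$ term of $S^{ss}$ in~\eqref{S}, whose coefficient is $\frac12Tm-U$.

For the dynamics, take a lapse and shift of the form~\eqref{xi}, \eqref{v} with $T=1$, $Y^A=W=0$ and $U$ equal to a fixed constant $U_0$. By~\eqref{Ham}, the action $\int dt\,\big(\Theta(d/dt)-\Gg[N,N^i]\big)$ is stationary when the bulk equations hold, together with $\dot\Pi^{AB}=F^{AB}$ in the extended case. Equations~\eqref{dPA} and~\eqref{dWJ} give
\[
\dot\Pp=\dot\Aa=\dot\Jj_A=0\,,\qquad\dot\Ww=\Pp-nU_0\Aa\,.
\]
Every charge~\eqref{Q} is therefore conserved when its parameters are given the explicit time dependence
\[
T(t)=T-tW\,,\qquad U(t)=U+nU_0\,tW\,,
\]
which is analogous to that of a boost.

It remains to show that no part of~\eqref{alg} is pure gauge. Suppose that $Q[\epsilon]$ is locally constant on the constraint surface. Then all its iterated brackets with other charges vanish there. Taking the bracket with a parameter $U'$ and then with $W''$ gives
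\[
\oint\Aa\,W''\left(Y^A\partial_AU'-nWU'\right)=0
\]
for all $U'$ and $W''$, so that $W=0$ and $Y^A=0$. One bracket with a Weyl rescaling now gives $T\Pp-nU\Aa=0$, and a second gives $T\Pp+n^2U\Aa=0$. Hence $U=0$, and $Tm=0$ on every solution. Diffeomorphisms of $\Sigma$ can move a point where $m\neq0$ to any other point. Thus $T=0$ as soon as the phase space contains one solution whose mass aspect is not identically zero. Such solutions are given in subsection~\ref{s:sol}. Consequently, the asymptotic symmetry algebra of both phase spaces is exactly~\eqref{alg}.

\subsubsection{Truncations to generalized BMS and to BMS$_4$}\label{s:trunc}

In either phase space one may fix the area element $\sg$ and set $b=0$. By~\eqref{dPA} and~\eqref{dWJ}, these conditions are preserved when
\[
W=-\tfrac12D_AY^A\,,\qquad U=\tfrac12Tm\,.
\]
The field dependence of $U$ is harmless here, because $U$ multiplies $\delta\sg=0$ in~\eqref{fpBxi}. The charge becomes $\oint(T\Pp+Y^A\Jj_A)$, and
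\[
T_3=Y_1^A\partial_AT_2-\tfrac12T_2D_AY_1^A-(1\leftrightarrow2)\,.
\]
Since $Y^A$ is still arbitrary, this is the generalized BMS algebra~\cite{CL}. In the minimal phase space $\Jj_A=2p_A$ is the momentum aspect of ref.~\cite{P22}. All of its spherical harmonics are now generators, instead of six.

If the whole of $\gamma_{AB}$ is fixed to be round, both surface terms drop out of~\eqref{Theta} and $Y^A$ must be a conformal Killing vector. The field $\Pi^{AB}$ then disappears from the charges, and one recovers the BMS$_4$ generators of ref.~\cite{P22}. For a supertranslation, eqs.~\eqref{dPi} and~\eqref{dWJ} yield
\[
\delta_\epsilon(2p_A)=\sg\left[\tfrac32m\,\partial_AT+\tfrac12T\partial_Am+3D^B\big(T\tilde f_{AB}\big)\right],
\]
which is the law found there by direct computation.

\subsection{Carrollian Schwarzschild--AdS solutions with arbitrary charges}\label{s:sol}

Every closed surface $\Sigma$ has a metric $\gamma_{AB}$ of constant curvature $\kappa$. For a constant $m>0$, consider
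\begin{equation}\label{Schw}
g=\frac{d\rho^2}{\rho^2+\kappa-\frac{m}{2\rho}}+\rho^2\gamma_{AB}dx^Adx^B=ds^2+\rho(s)^2\gamma_{AB}dx^Adx^B\,.
\end{equation}
Continued through its minimal surface, this is a complete metric on $\mathbb R\times\Sigma$ with $R=-6$. In the coordinate defined by $\rho=r-\kappa/(4r)$, it obeys~\eqref{fg} with $f_{rr}=m/2$ and $f_{AB}=0$. With $\pi^{ij}=0$ it is a solution in the minimal phase space, with mass aspect $m$.

For $\Sigma=S^2$ much more is true: \emph{the minimal phase space contains a complete solution with any prescribed smooth densities $\Aa>0$, $\Pp>0$, $\Ww$ and $\Jj_A$ at one end.}

To prove it, start from~\eqref{Schw} with $\kappa=1$. Only the momentum constraint remains to be solved, and it is linear. By~\eqref{dcon}, one solution is $\sqrt g\,S^{ij}[\xi]$, for any $\xi$ of the form~\eqref{xi}. Another one is
\[
\pi^s{}_s=0\,,\qquad\pi^s{}_A=\alpha(s)\sg\,V_A\,,\qquad\pi^B{}_A=-\alpha'(s)\sg\,Z^B_A\,,
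\]
where $D^AV_A=0$ and $Z_{AB}$ is symmetric and trace-free. Indeed, eq.~\eqref{con} gives $\Hh_s=0$ and $\Hh_A=-2\alpha'\sg\,(V_A-D_BZ^B_A)$. For the harmonics of $V_A$ with $\ell\geq2$, choose
\[
Z_{AB}=-\frac{D_AV_B+D_BV_A}{(\ell-1)(\ell+2)}\,,
\]
and let $\alpha$ be one near the chosen end and zero near the other. For $\ell=1$, choose $\alpha=1$ everywhere. (Rotating solutions supported by the mixed components of the momentum were given for $\Lambda=0$ in ref.~\cite{Kerroll}.) The sum of these momenta obeys~\eqref{fpi}, with
\[
\Ww=\sg\,(mT-2U)\,,\qquad\Jj_A=\sg\left[\partial_A(mT+U)+2V_A\right].
\]
The functions $mT-2U$ and $mT+U$ are independent, and every one-form on $S^2$ is a gradient plus a divergence-free part. Hence $\Ww$ and $\Jj_A$ are arbitrary.

The other two densities are adjusted by finite transformations, obtained by integrating~\eqref{v}. A finite Weyl rescaling is a change of geodesic radial coordinate~\cite{Graham}. By~\eqref{dPA} and~\eqref{dWJ}, it acts as
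\[
(\Aa,\Pp,\Ww,\Jj_A)\to\left(e^{2\sigma}\Aa,\;e^{-\sigma}\Pp,\;\Ww,\;\Jj_A+\Ww\,\partial_A\sigma\right).
\]
It leaves invariant the density $\mu=(\Aa\Pp^2)^{1/3}$, which equals $m^{2/3}\sg$ for~\eqref{Schw}. Choose $m$ so that $\oint\mu$ has the prescribed value. By Moser's theorem~\cite{Moser}, two smooth positive densities with equal integrals on a closed connected manifold are related by a diffeomorphism isotopic to the identity. Such a diffeomorphism gives $\mu$ its prescribed form. A Weyl rescaling then does the same for $\Aa$, and therefore for $\Pp$. Both steps act bijectively on $(\Ww,\Jj_A)$, which completes the proof.

\section{Asymptotic symmetries with a free boundary metric in higher dimensions}\label{s:higher}

We use the following theorem of Fefferman and Graham (ref.~\cite{FG}, chapter~4). Let $g_0$ be a metric of any signature in odd dimension $d\geq3$, and let $\tau$ be a symmetric, trace-free and divergence-free tensor. There is a unique formal series $g(r)=g_0+\dots$ in $1/r$, with $\tau$ as the coefficient of $r^{-d}$, such that $g_+=dr^2/r^2+r^2g(r)$ obeys ${\rm Ric}[g_+]=-d\,g_+$ to all orders. Its coefficients are local in $g_0$ and $\tau$. Only even powers occur before $r^{-d}$, and for $\tau=0$ the whole series is even.

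\subsection{Fall-off of the fields and of the parameters}

Let $\Oo_j$ denote a tensor whose components in the frame $(r\partial_r,\,r^{-1}\partial_A)$ are $\Oo(r^{-j})$. For any $n\geq2$ we require
\begin{equation}\label{gn}
\begin{aligned}
g&=\hat g+\frac1{r^{n+1}}\left(f_{rr}\frac{dr^2}{r^2}+r^2f_{AB}dx^Adx^B\right)+\Oo_{n+2}\,,\\
\hat g&=\frac{dr^2}{r^2}+r^2\Big(\gamma_{AB}+\sum_{2\leq j\leq n+1,\ j\ {\rm even}}r^{-j}\gamma^{(j)}_{AB}\Big)dx^Adx^B\,,
\end{aligned}
\end{equation}
with $\gamma_{AB}$ free. The extrinsic curvature is
\begin{equation}\label{Kn}
K^A_B=\hat K^A_B-\frac{(n+1)f^A_B+f_{rr}\delta^A_B}{2r^{n+1}}+\Oo(r^{-n-2})\,,\qquad \hat K^A_B=\delta^A_B+\Oo(r^{-2})\,,
\end{equation}
where $\hat K^A_B$ belongs to $\hat g$. The mass aspect is now $m:=(n+1)\tr f+nf_{rr}$.

By~\eqref{GC}, a term $c\,r^{-j}$ in $K$ contributes $-2(n+1-j)c\,r^{-j}$ to $R$ at leading order. For even $n$, the trace-free parts of the $\gamma^{(j)}_{AB}$ are left free, and their traces are fixed recursively by $R[\hat g]-2\Lambda=\Oo(r^{-n-2})$. For odd $n$, the $\gamma^{(j)}_{AB}$ are the Fefferman--Graham coefficients with $d=n$, $g_0=\gamma$ and $\tau=0$, so the same estimate holds. The $f$ terms have $j=n+1$ and do not contribute. In both cases, therefore, $\Hh=\Oo(r^{-3})$.

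The momentum is required to obey $r^{1-n}\pi=\Oo_1$, together with the conditions~\eqref{decay} on $\Hh_i$. For even $n$ we ask in addition that
\begin{equation}\label{pin}
\begin{aligned}
r^{-n-1}\pi^{rr}&=({\rm odd})+b\,r^{-n}+\Oo(r^{-n-1})\,,\\
r^{1-n}\pi^{rA}&=({\rm even})+p^Ar^{-n-1}+\Oo(r^{-n-2})\,,\\
r^{3-n}\pi^{AB}&=({\rm odd})+\Oo(r^{-n-1})\,.
\end{aligned}
\end{equation}
Here (odd) and (even) are polynomials in $1/r$ of the stated parity, without constant term. For $n=2$ these are the conditions of section~\ref{s:4d}.

The parameters are
\begin{equation}\label{parn}
\begin{gathered}
\xi=rT+\sum_{j=1}^{n}\frac{\xi_j}{r^{j}}+\Oo(r^{-n-1})\,,\qquad v^r=rW+\frac{w}{r^n}+\Oo(r^{-n-1})\,,\\
v^A=Y^A+\partial_BW\int_r^\infty\hat g^{AB}\,\frac{dr'}{r'}+\Oo(r^{-n-3})\,.
\end{gathered}
\end{equation}
For even $n$, the $\xi_j$ with even $j<n$ must vanish. As before, these forms are dictated by $S^{ss}$, $\Ll_vg_{rr}$ and $\Ll_vg_{rA}$. We now check that they preserve the conditions.

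Drop $w$ and the remainders from $v$. The resulting vector preserves the radial gauge of $\hat g$ and its evenness in $r$. Being a diffeomorphism, it also preserves the curvature condition on $\hat g$. Up to $\Oo_{n+2}$, it therefore moves $\hat g$ within the allowed family, with $\delta_\epsilon\gamma_{AB}=(\Ll_Y+2W)\gamma_{AB}$; for odd $n$ this uses the uniqueness in the theorem above. It follows that no inhomogeneous terms involving $W$ appear in
\[
\delta_\epsilon f_{AB}=\big(\Ll_Y+(1-n)W\big)f_{AB}+2w\gamma_{AB}\,,\qquad
\delta_\epsilon f_{rr}=\big(\Ll_Y-(n+1)W\big)f_{rr}-2(n+1)w\,.
\]
Hence $\tilde f_{AB}$ transforms homogeneously, and $\Pp=\sg\,m$ and $\Aa=\sg$ obey~\eqref{dPA} for every $n$.

As for the momentum, $\Ll_v$ preserves each class $\Oo_j$, and eq.~\eqref{GC} gives $S[\xi]=\Oo_1$. The decay of the constraints is preserved by~\eqref{dcon}. This settles the case of odd $n$.

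For even $n$, omit first the terms $f$, $w$, $\xi_n$, $b$, $p^A$ and all remainders. The formal reflection $r\to-r$ then leaves $g$ and $v$ invariant and reverses $\xi$, so the variations have the parities in~\eqref{pin}. The omitted terms first contribute at order $r^{-n}$, where only the $AB$ components are restricted. The Lie derivative adds nothing to those at that order. In $\tilde S^A{}_B$, a term of order $r^{-j}$ in $\tilde K^A_B$ comes with the factor $(n+1-j)rT$, which vanishes for $\tilde f_{AB}$. A trace term of order $r^{-n}$ would be the only contribution to $\delta_\epsilon\Hh_r$ at order $r^{-2}$, so it is absent by~\eqref{dcon}.

\subsection{Conserved charges and asymptotic symmetry algebra}

The symplectic potential is
\[
\Theta=\fp\int\pi^{ij}\delta g_{ij}+\oint\Pi^{AB}\delta\gamma_{AB}\,.
\]
Taking the finite part amounts to subtracting finitely many local surface terms, proportional to powers of $r_c$ and, for odd $n$, to $\log r_c$. The symmetric density $\Pi^{AB}$ is trace-free for even $n$ and unrestricted for odd $n$.

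Insert~\eqref{Kn} and~\eqref{parn} in~\eqref{Bxi}. The coefficients $f_{AB}$, $f_{rr}$ and $\xi_n$ reach order $r^0$ only when all other factors take their leading values. Since $\partial_s\xi-\xi K/n=\Oo(r^{-1})$, the $f$ term of $\delta\sqrt q$ does not contribute. One finds
\begin{equation}\label{Bn}
\fp B_\xi=\oint\left[T\,\delta\Pp+U\,\delta\Aa+\frac{n+1}2\,T\sg\,\tilde f^{AB}\delta\gamma_{AB}\right]+\fp\hat B_\xi\,,
\end{equation}
where
\[
U:=-2(n+1)\xi_n-T\left(f_{rr}+\frac{n-1}n\,m\right),
\]
and $\hat B_\xi$ is~\eqref{Bxi} evaluated on $\hat g$, with $\xi$ truncated before the term $\xi_n$. For the tangential deformations we write
\begin{equation}\label{Bvn}
\fp B_v=\delta\left(\fp\oint2v^k\pi^r{}_k\right)-\fp\oint\left(2\,\delta v^k\,\pi^r{}_k+v^r\pi^{ij}\delta g_{ij}\right).
\end{equation}

For even $n$, the last terms of~\eqref{Bn} and~\eqref{Bvn} vanish, because their integrands contain only odd powers of $r$ up to decaying terms. The same parity count gives $\fp\oint2v^k\pi^r{}_k=\oint(2Wb+2Y^Ap_A)$. The non-integrable part of the surface terms is thus $\oint F^{AB}\delta\gamma_{AB}$, with
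\begin{equation}\label{Fn}
F^{AB}=\frac{n+1}2\,T\sg\,\tilde f^{AB}\,.
\end{equation}

For odd $n$ those two terms need not vanish. However, $\pi^r{}_r=\Oo(r^{n-2})$ and $\pi^r{}_A=\Oo(r^{n})$, so $w$ and the remainders in $\delta v^k$ do not contribute to them. Neither does $\delta(g-\hat g)$, since $v^r\pi^{ij}\delta(g-\hat g)_{ij}=\Oo(r^{-2})$. The only variation they contain is therefore $\delta\hat g$, whose coefficients are linear differential operators acting on $\delta\gamma_{AB}$. After integrating by parts on $\Sigma$, the whole non-integrable part again takes the form $\oint F^{AB}\delta\gamma_{AB}$. This defines a local density $F^{AB}$, linear in the parameters.

In both cases we set $\delta_\epsilon\Pi^{AB}=(\Ll_Y-2W)\Pi^{AB}+F^{AB}$. Identity~\eqref{Piid} holds as before, and so does~\eqref{Ham}, with
\begin{equation}\label{Qn}
Q[\epsilon]=\oint\left[T\Pp+U\Aa+\Pi^{AB}(\Ll_Y+2W)\gamma_{AB}\right]+\fp\oint2v^k\pi^r{}_k\,.
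\end{equation}
This charge is finite and depends on the deformation only through $Y^A,W,T,U$. Integrating by parts brings it to the form~\eqref{Q}, and for even $n$ the densities are those of~\eqref{dens}.

Subsection~\ref{s:alg} used only eqs.~\eqref{Ham} and~\eqref{dPA}, the form of the allowed vector fields, and the relation $\Gg[\epsilon]=\Theta(\delta_\epsilon)$ for tangential deformations. All of these hold here. The charges~\eqref{Qn} are therefore conserved and obey~\eqref{PB}, with the composition law~\eqref{alg}, for every $n\geq2$. For even $n$, eq.~\eqref{Fn} shows that $\tilde f_{AB}=0=\Pi^{AB}$ is again an invariant truncation. It defines the minimal phase space in all even dimensions.

To conclude that no generator is pure gauge, one solution with $m\neq0$ is needed. If $\gamma_{AB}$ has constant scalar curvature $n(n-1)\kappa$, the metric
\[
g=\frac{d\rho^2}{\rho^2+\kappa-\frac{m}{n\rho^{n-1}}}+\rho^2\gamma_{AB}dx^Adx^B\,,\qquad\rho=r-\frac\kappa{4r}\,,\qquad m>0\,,
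\]
solves the constraints with $\pi^{ij}=0$ and has mass aspect $m$. It obeys~\eqref{gn} for even $n$, and also for odd $n$ when $\gamma_{AB}$ is Einstein. This covers spheres and tori in every dimension.

Finally, one may freeze $\hat g$ to be the metric of hyperbolic space. The integral in $\Theta$ then converges without subtractions, $\Pi^{AB}$ drops out, and $U$ becomes proper. The vector $Y^A$ is a conformal Killing vector of $S^n$, with $W=-D_AY^A/n$. What remains is the BMS$_{n+2}$ algebra $so(1,n+1)\ltimes C^\infty(S^n)$, which is the direct counterpart of the result of ref.~\cite{P22} in any dimension.

\section{Discussion}\label{s:disc}

Freeing the boundary metric of magnetic Carroll gravity with $\Lambda<0$ enlarges BMS$_4$ to the algebra~\eqref{alg}, in four and in all higher dimensions. The Weyl--BMS and generalized BMS algebras are thereby realized by conserved canonical generators under the ordinary Poisson bracket. In 3+1 dimensions these generators are independent in a strong sense, since their densities can be prescribed freely on exact solutions once $\Aa$ and $\Pp$ are positive.

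The construction rests on a Carrollian property: normal deformations leave the spatial metric unchanged. Any condition on the metric that is invariant under the asymptotic diffeomorphisms is then automatically preserved by time evolution and by supertranslations. This is why $\tilde f_{AB}$ can be set to zero while the mass and momentum aspects remain arbitrary. In Einstein gravity $\tilde f_{AB}$ is the trace-free spatial part of the holographic stress tensor, and it evolves with the bulk radiation.

Two questions are left open. In odd dimensions the construction uses the field $\Pi^{AB}$, and we have not determined whether a minimal phase space exists. Also, the algebra~\eqref{alg} is the full symmetry of the conditions given here, but still weaker conditions may lead to a larger one.

\appendix
\section{Obstruction to removing the boundary momentum from the extended phase space}\label{s:nogo}

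Take $\Sigma=S^2$ and the conditions~\eqref{fg} and~\eqref{fpi}, with $\sg$ fixed and $b=0$ as in subsection~\ref{s:trunc}. Let $\gamma_{AB}$ be otherwise free, let $\tilde f_{AB}$ be arbitrary, and omit $\Pi^{AB}$. Add to $\Omega$ any two-form $\omega$ that depends only on the coefficients of the asymptotic expansions of $g_{ij}$ and $\pi^{ij}$. It may be nonlocal on the sphere. We only require it to vanish when both variations leave $\gamma_{AB}$ fixed, so that the theory with a fixed boundary metric is unchanged.

Then time translations have no generator. More precisely, there is no function $Q$ of the asymptotic coefficients such that $\int\xi\Hh+Q$ generates~\eqref{gauge} for all allowed $\xi$ with $T=1$. As usual, this is demanded on all fields obeying the fall-off.

Suppose that $Q$ exists. By~\eqref{RT} and~\eqref{fpBxi},
\begin{equation}\label{nogo}
\delta Q=\delta\oint\Pp+\frac32\oint\sg\,\tilde f^{AB}\delta\gamma_{AB}+\omega(\delta,\delta_\xi)\,.
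\end{equation}
The last two terms vanish when $\delta\gamma_{AB}=0$. Hence $Q-\oint\Pp$ is a functional $\Phi[\gamma]$ of the boundary metric alone.

Now let $\gamma_{AB}$ be round, let $\psi$ be any function on $S^2$, and apply the Fefferman--Graham theorem to $g_0=-dt^2+\gamma_{AB}dx^Adx^B$ and
\[
\tau_{AB}=D_AD_B\psi-\gamma_{AB}(\Delta+1)\psi\,,\qquad\tau_{tt}=-(\Delta+2)\psi\,,\qquad\tau_{tA}=0\,.
\]
This tensor is trace-free and divergence-free. By uniqueness, the formal Einstein metric is invariant under translations and reflections of $t$, so it has the form $-N^2dt^2+g_{ij}dx^idx^j$ with $N=r+\Oo(r^{-1})$. The static Einstein equations state that $R=-6$ and $S^{ij}[N]=0$ to all orders in $1/r$.

By Borel's lemma there are smooth fields with these expansions. Together with $\pi^{ij}=0$, they define a point of phase space with $f_{AB}=\tau_{AB}$. At this point the deformation $\xi=N$ changes no asymptotic coefficient, so $\omega(\delta,\delta_\xi)=0$. Equation~\eqref{nogo} becomes
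\[
\delta\Phi=\frac32\oint\sg\left[D^AD^B\psi\right]^{\rm tf}\delta\gamma_{AB}
\]
for every trace-free $\delta\gamma_{AB}$. The left-hand side does not depend on $\psi$. The right-hand side vanishes identically for $\psi=0$, but not when $\psi$ is a spherical harmonic with $\ell\geq2$. This is a contradiction.

Consequently, with a free boundary metric one must either restrict the asymptotic data or enlarge the set of fields. The minimal and the extended phase spaces realize these two options.

\begin{thebibliography}{99}
\bibitem{CL} M.~Campiglia and A.~Laddha, \emph{Asymptotic symmetries and subleading soft graviton theorem}, Phys. Rev. D 90 (2014) 124028, arXiv:1408.2228.
\bibitem{CFR18} G.~Comp\`ere, A.~Fiorucci and R.~Ruzziconi, \emph{Superboost transitions, refraction memory and super-Lorentz charge algebra}, JHEP 11 (2018) 200, arXiv:1810.00377.
\bibitem{FOPS} L.~Freidel, R.~Oliveri, D.~Pranzetti and S.~Speziale, \emph{The Weyl BMS group and Einstein's equations}, JHEP 07 (2021) 170, arXiv:2104.05793.
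\bibitem{CM} G.~Comp\`ere and D.~Marolf, \emph{Setting the boundary free in AdS/CFT}, Class. Quant. Grav. 25 (2008) 195014, arXiv:0805.1902.
\bibitem{CFR20} G.~Comp\`ere, A.~Fiorucci and R.~Ruzziconi, \emph{The $\Lambda$-BMS$_4$ charge algebra}, JHEP 10 (2020) 205, arXiv:2004.10769.
\bibitem{HSR} M.~Henneaux and P.~Salgado-Rebolledo, \emph{Carroll contractions of Lorentz-invariant theories}, JHEP 11 (2021) 180, arXiv:2109.06708.
\bibitem{P21} A.~P\'erez, \emph{Asymptotic symmetries in Carrollian theories of gravity}, arXiv:2110.15834.
\bibitem{FHSS} O.~Fuentealba, M.~Henneaux, P.~Salgado-Rebolledo and J.~Salzer, \emph{Asymptotic structure of Carrollian limits of Einstein-Yang-Mills theory in four spacetime dimensions}, arXiv:2207.11359.
\bibitem{P22} A.~P\'erez, \emph{Asymptotic symmetries in Carrollian theories of gravity with a negative cosmological constant}, arXiv:2202.08768.
\bibitem{DGH} C.~Duval, G.~W.~Gibbons and P.~A.~Horvathy, \emph{Conformal Carroll groups and BMS symmetry}, Class. Quant. Grav. 31 (2014) 092001, arXiv:1402.5894.
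\bibitem{AFHR} L.~Avil\'es, O.~Fuentealba, D.~Hidalgo and P.~Rodr\'iguez, \emph{AdS$_3$ Carroll gravity: asymptotic symmetries and C-thermal configurations}, arXiv:2503.18818.
\bibitem{FMR} A.~Fiorucci, J.~Matulich and R.~Ruzziconi, \emph{Superrotations at spacelike infinity}, arXiv:2404.02197.
\bibitem{HT2} M.~Henneaux and C.~Troessaert, \emph{Asymptotic symmetries of electromagnetism at spatial infinity}, JHEP 05 (2018) 137, arXiv:1803.10194.
\bibitem{HT1} M.~Henneaux and C.~Troessaert, \emph{BMS group at spatial infinity: the Hamiltonian (ADM) approach}, JHEP 03 (2018) 147, arXiv:1801.03718.
\bibitem{RZ} R.~Ruzziconi and C.~Zwikel, \emph{Conservation and integrability in lower-dimensional gravity}, JHEP 04 (2021) 034, arXiv:2012.03961.
\bibitem{RT} T.~Regge and C.~Teitelboim, \emph{Role of surface integrals in the Hamiltonian formulation of general relativity}, Annals Phys. 88 (1974) 286.
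\bibitem{Kerroll} F.~Ecker, D.~Grumiller, L.~H\"orl, M.~Leturcq-Daligaux and A.~P\'erez, \emph{Kerroll black holes}, arXiv:2605.15269.
\bibitem{Graham} C.~R.~Graham, \emph{Volume and area renormalizations for conformally compact Einstein metrics}, arXiv:math/9909042.
\bibitem{Moser} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965) 286.
\bibitem{FG} C.~Fefferman and C.~R.~Graham, \emph{The ambient metric}, Princeton University Press (2012), arXiv:0710.0919.
\end{thebibliography}

\end{document}
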